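\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ent}{\mathrm{ent}}
\newcommand{\pf}{\noindent{\bf \emph{Proof:}} }
\newcommand{\fin}{\qed\medskip}

\title{\bf The classification of Hermitian metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A locally compact group $G$ is Hermitian when the selfadjoint elements of $L^1(G)$ have real spectrum. We determine which second countable locally compact metabelian groups are Hermitian: they are exactly those with no non-trivial quotient that is ICC in a uniform topological sense. The necessity of this condition holds for every locally compact group. For compactly generated metabelian groups the criterion becomes a growth condition: $G$ is Hermitian if and only if all its discrete quotients have polynomial growth. We deduce that adelic affine groups are Hermitian and that the product of two Hermitian metabelian groups is Hermitian. We also construct a locally elliptic Hermitian group in which no non-trivial conjugacy class is relatively compact.
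\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{} }}

\section*{Introduction}

A locally compact group $G$ is called \emph{Hermitian}, or \emph{symmetric}, if $\sigma(f)\subseteq\mathbb{R}$ for all $f=f^*\in L^1(G)$. This is the noncommutative form of Wiener's lemma, and the main problem of the subject is to decide which groups satisfy it. Compactly generated groups of polynomial growth are Hermitian by a theorem of Losert \cite{losert}, and Hermitian groups are amenable by a theorem of Samei and Wiersma \cite{sw}.

There are complete answers in two classes. For exponential Lie groups the problem was solved by Poguntke \cite{poguntke}, following his work with Leptin \cite{lp}. For discrete groups, after the obstructions found by Jenkins \cite{jenkins} and Palma \cite{palma}, it was recently solved by Omland \cite{omland}: a discrete group is Hermitian if and only if it has no non-trivial ICC quotient. Here ICC means that every conjugacy class other than $\{e\}$ is infinite. In particular, a finitely generated group is Hermitian if and only if it is virtually nilpotent.

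Much less is known about groups that are neither connected nor discrete. Palma \cite{palma} proved that fast growth prevents a locally compact group from being Hermitian. His criterion left open the $p$-adic $ax+b$ group, and he asked whether a totally disconnected Hermitian group can have exponential growth. Carter \cite{carter} answered both questions by showing that the affine group of a local field is Hermitian. Thus the difficulty is already present in metabelian groups. The groups $\mathbb{Q}_p\rtimes\mathbb{Z}$ and $\mathbb{Z}[1/p]\rtimes\mathbb{Z}$ both have exponential growth, and neither has a non-trivial relatively compact conjugacy class, but only the first is Hermitian.

In this article we solve the problem for all second countable locally compact metabelian groups. We do not assume that the group is compactly generated, unimodular, connected or totally disconnected, that the extension splits, or that the dual orbits are regular. Call $G$ \emph{strongly ICC} if, given compact sets $C\subseteq G$ and $C'\subseteq G\setminus\{e\}$, there is $g\in G$ such that $gC'g^{-1}$ and $g^{-1}C'g$ both miss $C$. Our main result, Theorem \ref{main}, says that
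\begin{quote}
\emph{a metabelian group is Hermitian if and only if it has no non-trivial strongly ICC quotient.}
\end{quote}
For a compactly generated metabelian group this amounts to asking that every discrete quotient have polynomial growth (Corollary \ref{cg}). So exponential growth is an obstruction precisely when it can be seen in a discrete quotient. We do not classify all Hermitian groups: in derived length three the condition is still necessary but no longer sufficient (Remark \ref{sharp}).

The necessity is proved by adapting Omland's perturbation argument. Most of the work goes into the sufficiency. Let $A$ be a closed abelian normal subgroup with abelian quotient $H$. We bound the $L^1$-norms of convolution powers by a $C^*$-norm and by the growth of certain covering numbers in $\widehat{A}$ along paths in $H$. If that growth is exponential, it is exponential along an ergodic stationary sequence in $H$. A minimal invariant subgroup of $\widehat{A}$ carrying this growth then produces a strongly ICC quotient.

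Section \ref{prelim} introduces the topological ICC condition and studies growth along paths. Section \ref{mainsec} contains the main theorem, its proof and its corollaries. Applications, examples and some open questions are in Section \ref{apps}.

\section{Preliminaries}
\label{prelim}

All locally compact groups are assumed second countable, and all quotients are by closed normal subgroups. We write $\sigma(f)$ and $R(f)$ for the spectrum and spectral radius in $L^1(G)$, and $\|\mu\|_*$ for the supremum of the norms of a bounded measure $\mu$ in all unitary representations. The Haar measure of a set $X$ is $|X|$.

When $H$ acts on a locally compact abelian group $A$, we usually write $A$ and $V=\widehat{A}$ additively. The dual action is given by $\langle hv,ha\rangle=\langle v,a\rangle$. We use Pontryagin duality and the structure theory of abelian groups as in \cite{hr}.

\subsection{Strongly ICC groups}

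\begin{df}
Let $H$ act by automorphisms on a locally compact group $N$. We say that $H$ \emph{scatters} $N$ if for all compact sets $C\subseteq N$ and $C'\subseteq N\setminus\{e\}$ there is $h\in H$ with
\[
hC'\cap C=\emptyset=h^{-1}C'\cap C\,.
\]
A group is \emph{strongly ICC} if it scatters itself by conjugation.
\end{df}

Taking $C'=C\setminus U$ gives an equivalent form: for every compact $C$ and every neighbourhood $U$ of $e$ there is $h$ such that
\begin{equation}
\label{scatter}
x,\,hx\in C\quad\Longrightarrow\quad x,\,hx\in U\,.
\end{equation}
For discrete groups, strongly ICC is the same as ICC, by Neumann's lemma on coset covers (see \cite[Section 2]{omland}).

\begin{lemma}
\label{basic}
Suppose that $H$ scatters $N$.
\begin{itemize}
\item[i)] Let $x\in N$, and suppose there is a compact set $C$ such that $hx\in C$ or $h^{-1}x\in C$ for each $h\in H$. Then $x=e$.
\item[ii)] Let $H$ also act on $N'$, and suppose there is a family of continuous equivariant homomorphisms $N'\to N$ whose kernels have trivial intersection. Then $H$ scatters $N'$.
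\end{itemize}
\end{lemma}

\pf For i) take $C'=\{x\}$. For ii), cover the given $C'\subseteq N'\setminus\{e\}$ by finitely many compact sets $C_j'$ such that $e\notin\theta_j(C_j')$ for some $\theta_j$ in the family. Then apply the definition to $\bigcup_j\theta_j(C)$ and $\bigcup_j\theta_j(C_j')$. \fin

In a metabelian group it is enough to scatter the abelian normal subgroup:

\begin{prop}
\label{toicc}
Let $A\neq\{e\}$ be a closed abelian normal subgroup of $G$ with $G/A$ abelian. If $G$ scatters $A$, then the quotient of $G$ by its centre is non-trivial and strongly ICC.
\end{prop}

\pf Let $Z$ be the centre of $G$ and $E$ the centralizer of $A$. By Lemma \ref{basic} i) we have $A\cap Z=\{e\}$, so $G/Z$ is non-trivial. For $s\in G$ the map $x\mapsto sxs^{-1}x^{-1}$ is a continuous homomorphism $E\to A$. It depends only on $sA$, so it is $G$-equivariant. The common kernel of these maps is $Z$. Hence $E/Z$ is abelian and, by Lemma \ref{basic} ii), scattered by $G$. If $x$ centralizes $E/Z$, then $[x,A]\subseteq A\cap Z=\{e\}$, so $x\in E$. Replacing $(G,A)$ by $(G/Z,E/Z)$, we may assume that $H=G/A$ acts faithfully on $A$, and we have to show that $G$ is strongly ICC.

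Let $Q\subseteq H$ and $L\subseteq A$ be compact, let $W$ be a neighbourhood of $0$ in $A$, and let $m_1,\dots,m_k\in A$. We claim that there is $m\in A$ such that, for $z\in Q$,
\begin{equation}
\label{marker}
(z-1)m\in L\quad\Longrightarrow\quad (z-1)m,\ (z-1)m_1,\dots,(z-1)m_k\in W\,.
\end{equation}
For $k=0$ take $m=0$. For the induction step choose a compact symmetric neighbourhood $W'$ with $W'+W'\subseteq W$, and let $m'$ work for $L+W'$, $W'$ and $m_1,\dots,m_{k-1}$. By (\ref{scatter}) there is $h\in H$ such that $a,ha\in W'$ whenever $a\in(Q-1)m_k$ and $ha\in L-(Q-1)m'$. Put $m=m'+hm_k$. Since $H$ is abelian,
\[
(z-1)m=(z-1)m'+h(z-1)m_k\,.
\]
If this lies in $L$, then $(z-1)m_k$ and $h(z-1)m_k$ lie in $W'$. So $(z-1)m'\in L+W'$, and the claim follows from the choice of $m'$.

Now let $C\subseteq G$ be compact and let $U$ be an open neighbourhood of $e$. Choose $t\in G$ satisfying (\ref{scatter}) for $C\cap A$ and $U\cap A$. Then
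\[
\Gamma=\big\{(tyt^{-1}x^{-1},\,xA)\,:\,(x,y)\in(C\times C)\setminus(U\times U),\ xA=yA\big\}
\]
is a compact subset of $A\times H$ that does not contain the identity. Consider the closed sets
\[
\{(a,z)\,:\,a,\ (z-1)m_1,\dots,(z-1)m_k\in W\}\,,
\]
where $W$ is a closed neighbourhood of $0$ and $m_1,\dots,m_k\in A$. They form a downward directed family, whose intersection is the identity because the action is faithful. So one of them misses $\Gamma$. Applying (\ref{marker}), with $L$ and $Q$ the projections of $\Gamma$, we find $m\in A$ such that $((z-1)m,z)\notin\Gamma$ for all $z\in H$.

Put $g=mt$. If $x,y\in C$ and $x=gyg^{-1}$, then $z:=xA=yA$ and
\[
tyt^{-1}x^{-1}=m^{-1}xmx^{-1}=(z-1)m\,.
\]
Hence $x,y\in U$, which is (\ref{scatter}). \fin

\subsection{Growth along paths}
\label{paths}

In this subsection a locally compact \emph{abelian} group $H$ acts continuously by automorphisms on a locally compact abelian group $A$, and $V=\widehat{A}$. For $\omega\in H^{\mathbb{Z}}$ define $h_i=h_i(\omega)$, $i\in\mathbb{Z}$, by $h_0=e$ and $h_i=\omega_ih_{i-1}$. If $\tau$ is the shift, then $h_j(\tau^i\omega)=h_{i+j}h_i^{-1}$. For $X\subseteq V$ put
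\[
X_{n,\omega}=\{v\in V\,:\,h_iv\in X\ \text{ for }0\leq i<n\}\,.
\]

\begin{df}
Let $Y\subseteq V$ be a compact set containing $0$, and let $O$ be an open neighbourhood of $0$. Given $n$ and $\omega$, an \emph{$O$-cell} is a set $\bigcap_{0\leq i<n}h_i^{-1}(v_i+O)$ with $v_i\in V$. We denote by $c_n(Y,O;\omega)$ the least number of $O$-cells that cover $Y_{n,\omega}$.
\end{df}

This number also makes sense for $\omega\in H^n$. For fixed $Y$ and $O$ the function $c_1$ is constant, and
\[
1\leq c_{n+m}(\omega)\leq c_n(\omega)\,c_m(\tau^n\omega)\,.
\]
Moreover $c_n$ is upper semicontinuous. Indeed, once the centres $v_i$ of finitely many cells are fixed, the pairs $(\omega,v)$ such that $v\in Y_{n,\omega}$ is not covered form a closed subset of $H^{\mathbb{Z}}\times Y$, and $Y$ is compact.

For a shift-invariant ergodic probability measure $\mathbb{P}$ on $H^{\mathbb{Z}}$ we define the growth rate
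\[
\ent(Y,O)=\lim_n\frac1n\int\log c_n(Y,O;\omega)\,d\mathbb{P}=\inf_n\frac1n\int\log c_n(Y,O;\omega)\,d\mathbb{P}\,.
\]
It increases with $Y$. This is a random version of Bowen's entropy \cite{bowen}, and the next lemma plays the role of his inequality for factors.

\begin{lemma}
\label{bowen}
\begin{itemize}
\item[i)] If the compact sets $Y_k$ decrease to $Y$, then $\ent(Y_k,O)\to\ent(Y,O)$.
\item[ii)] If $X$ is compact and contains $(Y-Y)\cap(O'-O')$, then
\[
\ent(Y,O)\leq\ent(Y,O')+\ent(X,O)\,.
\]
\end{itemize}
\end{lemma}

\pf i) An open cover of $Y_{n,\omega}$ covers $(Y_k)_{n,\omega}$ for large $k$. Apply dominated convergence and exchange the infima over $n$ and $k$.

ii) The intersection of $Y_{n,\omega}$ with an $O'$-cell lies in a translate of $X_{n,\omega}$, and translates of $O$-cells are $O$-cells. \fin

The following proposition is the key to the main theorem.

\begin{prop}
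\label{key}
Suppose that $\ent(Y,O)>0$ for some $\mathbb{P}$, $Y$ and $O$. Then there is a closed invariant subgroup $B\neq A$ such that $A/B$ is totally disconnected and scattered by $H$.
\end{prop}

\pf \emph{Step 1: removing the connected part.} Let $V_c\subseteq V$ be the annihilator of the identity component $A^0$. It is a directed union of compact subgroups that are open in $V_c$. The quotient $V/V_c$ is the product of $\mathbb{R}^d$ and a discrete group, and $H$ acts linearly on $\mathbb{R}^d$. Let $O'\subseteq V$ be the preimage of the open ball of radius $\varepsilon$ in $\mathbb{R}^d$.

The image of $Y$ in $V/V_c$ meets finitely many cosets of $\mathbb{R}^d$. In each of them the image of $Y_{n,\omega}$ has diameter at most $\rho$ for the norm $\max_{0\leq i<n}\|h_iu\|$, where $\rho$ depends only on $Y$. A set of diameter at most $\rho$ in a $d$-dimensional normed space is covered by at most $(1+2\rho/\varepsilon)^d$ open balls of radius $\varepsilon$. So $c_n(Y,O';\omega)$ is bounded, and $\ent(Y,O')=0$. Letting $\varepsilon\to0$ in Lemma \ref{bowen} gives $\ent((Y-Y)\cap V_c,O)>0$. We may therefore assume that $Y$ is a compact open subgroup of $V_c$.

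\emph{Step 2: a minimal subgroup.} Consider the closed invariant subgroups $W\subseteq V_c$ with $\ent(Y\cap W,O)=\ent(Y,O)$. By second countability, the intersection of a chain of them is the intersection of a decreasing sequence. By Lemma \ref{bowen} i) and Zorn's lemma there is a minimal such $W$, and clearly $W\neq\{0\}$. Put $B=W^\perp$. Then $M=A/B=\widehat{W}$ is non-trivial and totally disconnected. Replace $Y$ by $Y\cap W$, and let $K$ be its annihilator in $M$, which is a compact open subgroup.

\emph{Step 3: the points that do not escape.} Let $D(\omega)$ be the set of $x\in M$ such that every neighbourhood $U$ of $x$ satisfies
\begin{equation}
\label{return}
h_nU\cap C\neq\emptyset\ \text{ for some compact $C\subseteq M$ and infinitely many $n\in\mathbb{Z}$.}
\end{equation}
This set is closed and contains $0$. Since $H$ is abelian, it is $H$-invariant and $D(\tau\omega)=D(\omega)$. By compactness, a compact open set $U$ meets $D(\omega)$ if and only if (\ref{return}) holds, and this is a shift-invariant Borel condition on $\omega$. Countably many such $U$ form a base of $M$. By ergodicity, $D(\omega)$ is almost surely equal to a fixed set $D$. We will prove that $D=\{0\}$.

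Let $x_1,\dots,x_k\in D$ and $\varepsilon>0$. Choosing lifts of the $x_l$ to $A$, put
\[
O'=\{v\in V\,:\,|\langle v,x_l\rangle-1|<\varepsilon\ \text{ for }1\leq l\leq k\}\,.
\]
We claim that $\ent(Y,O')=0$. Fix $\delta>0$. Choose a finite union $C$ of cosets of $K$, say $\kappa$ of them, such that with probability greater than $1-\delta$ condition (\ref{return}) holds with this $C$ for all the sets $U=x_l+K$. Call $\omega$ \emph{good} if for each $l$ there are at least $\kappa/\delta$ indices $j$ with $|j|\leq r$ and $h_j(x_l+K)\cap C\neq\emptyset$. We fix $r$ so large that $\omega$ is good with probability greater than $1-\delta$.

We count the distinct functions on $Y_{n,\omega}$ among
\[
\chi_{i,l}(v)=\langle h_iv,x_l\rangle\,,\qquad 0\leq i<n,\ 1\leq l\leq k\,.
\]
Suppose that $r\leq i<n-r$ and $\tau^i\omega$ is good. Then for at least $\kappa/\delta$ indices $0\leq j<n$ there is $x'\in x_l+K$ with $y:=h_jh_i^{-1}x'\in C$. As $K$ annihilates $Y$, we have on $Y_{n,\omega}$
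\[
\chi_{i,l}(v)=\langle h_iv,x'\rangle=\langle h_jv,y\rangle\,.
\]
The function on the right depends only on the pair $(j,y+K)$, and there are $\kappa n$ such pairs. Each of these $\chi_{i,l}$ is represented by at least $\kappa/\delta$ pairs, so at most $\delta n$ of them are distinct. Hence the total number of distinct functions is at most
\[
\nu_n(\omega)=\delta n+2rk+k\cdot\#\{0\leq i<n\,:\,\tau^i\omega\text{ is not good}\}\,.
\]
Cut the circle into $q$ arcs of length less than $\varepsilon$. The points of $Y_{n,\omega}$ at which every $\chi_{i,l}$ lies in a prescribed arc belong to a single $O'$-cell. Thus $c_n(Y,O';\omega)\leq q^{\nu_n(\omega)}$, and $\ent(Y,O')\leq(1+k)\delta\log q$. Since $\delta$ is arbitrary, the claim follows.

As $Y$ is a subgroup, Lemma \ref{bowen} ii) now shows that $\ent(Y,O)$ does not change when $Y$ is replaced by
\[
\{v\in Y\,:\,|\langle v,x_l\rangle-1|\leq2\varepsilon\ \text{ for }1\leq l\leq k\}\,.
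\]
Take $(x_l)$ to be a dense sequence in $D$, put $\varepsilon=1/k$ and let $k\to\infty$. Lemma \ref{bowen} i) gives $\ent(Y\cap D^\perp,O)=\ent(Y,O)$. Here $D^\perp$ is a closed invariant subgroup of $W$. By minimality $D^\perp=W$, that is, $D=\{0\}$.

\emph{Step 4: conclusion.} Let $C\subseteq M$ and $C'\subseteq M\setminus\{0\}$ be compact. Almost surely $C'$ is covered by finitely many open sets for which (\ref{return}) fails. Hence
\[
\mathbb{P}(h_nC'\cap C\neq\emptyset)\to0\qquad\text{as }n\to\pm\infty\,.
\]
By stationarity $h_n^{-1}$ and $h_{-n}$ have the same distribution. So for large $n$, with positive probability, both $h_nC'$ and $h_n^{-1}C'$ miss $C$. \fin

Elements of $L^1(G)$ may have arbitrarily heavy tails, so we need a bound that is uniform over paths with unbounded steps. It follows from the usual proof of the subadditive variational principle (compare \cite{cfh}).

\begin{prop}
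\label{uniform}
Suppose that $H$ scatters no non-trivial totally disconnected quotient of $A$ by a closed invariant subgroup. Let $\ell:H\to[0,\infty)$ be a Borel function with relatively compact sublevel sets. Then for all $Y$, $O$ and $L,\beta>0$, and all sufficiently large $n$,
\[
\ell(\omega_1)+\dots+\ell(\omega_n)\leq Ln\quad\Longrightarrow\quad c_n(Y,O;\omega)\leq e^{\beta n}\,.
\]
\end{prop}

\pf Suppose there are counterexamples $\omega^{(n)}\in H^n$ for infinitely many $n$. Extend $\omega^{(n)}$ periodically and let $\mathbb{P}_n$ be the uniform measure on its shift orbit. These measures are shift-invariant and $\int\ell(\omega_1)\,d\mathbb{P}_n\leq L$, so they are tight. Let $\mathbb{P}_\infty$ be the weak limit of a subsequence.

Fix $m$. Cut $\{0,\dots,n-1\}$ into blocks of length $m$ and two shorter end pieces, and average over the $m$ ways of doing so. This gives
\[
\beta n\leq\log c_n(\omega^{(n)})\leq\frac nm\int\log c_m\,d\mathbb{P}_n+2m\log c_1\,.
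\]
Since $\log c_m$ is bounded and upper semicontinuous, $\frac1m\int\log c_m\,d\mathbb{P}_\infty\geq\beta$ for every $m$. By the ergodic decomposition and dominated convergence, some ergodic measure has $\ent(Y,O)>0$. This contradicts Proposition \ref{key}. \fin

\section{Main Result}
\label{mainsec}

\begin{thm}
\label{main}
Let $G$ be a second countable locally compact metabelian group, and let $A$ be any closed abelian normal subgroup with $G/A$ abelian. The following are equivalent:
\begin{itemize}
\item[i)] $G$ is Hermitian.
\item[ii)] $G$ has no non-trivial strongly ICC quotient.
\item[iii)] There is no closed normal subgroup $B\subsetneq A$ of $G$ such that $A/B$ is totally disconnected and scattered by $G$.
\end{itemize}
\end{thm}

One implication holds for all groups:

\begin{thm}
\label{necessity}
A Hermitian locally compact group has no non-trivial strongly ICC quotient.
\end{thm}

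The iteration in the following proof, including its constants, is Omland's \cite{omland}. What we add is the estimate (\ref{gain}) for non-discrete groups.
\medskip

\pf Quotients of Hermitian groups are Hermitian \cite[Theorem 12.5.18 (a)]{palmer}. So we suppose that $G$ is non-trivial and strongly ICC, and show that it is not Hermitian. We work in $\mathcal{A}=\mathbb{C}\delta_e+L^1(G)$, with the total variation norm. We claim that for $T\in\mathcal{A}$ and $t,\eta>0$ there is a selfadjoint $b\in L^1(G)$ with $\|b\|\leq1$ and
\begin{equation}
\label{gain}
\|T-t\,TbT\|\geq\|T\|+\tfrac t2\|T\|^2-\eta\,.
\end{equation}

The left side is continuous in $T$, uniformly in $b$, so we may assume $0\neq T\in\mathbb{C}\delta_e+C_c(G)$. Let $\varepsilon>0$ be small. The norm is weak$^*$ lower semicontinuous. Hence a selfadjoint probability density $u\in C_c(G)$ supported close to $e$ gives functions $\rho=Tu$ and $\rho'=uT$ of norm at least $\|T\|-\varepsilon$. Choose $\phi,\phi'\in C_c(G)$, bounded by $1$, such that $\int\phi\rho$ and $\int\phi'\rho'$ are real and at least $\|T\|-2\varepsilon$.

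Let $C$ be a symmetric compact set containing $e$ and the supports of $T$, $\rho$ and $\rho'$. An equality $xgy=x'gy'$ means that $x^{-1}x'=g(yy'^{-1})g^{-1}$. So by (\ref{scatter}) and uniform continuity there is $g\in G$ such that, for $x,y,x',y'\in C$,
\[
xgy=x'gy'\quad\Longrightarrow\quad|\phi(x)\phi'(y)-\phi(x')\phi'(y')|\leq\varepsilon\,.
\]
We can also arrange that $g\notin C^3$: fix $x_0\neq e$ and require that $gx_0g^{-1}$ lie outside the compact set $\{cx_0c^{-1}:c\in C^3\}$.

Cover $C\times C$ by finitely many compact subsets on which $\phi(x)\phi'(y)$ oscillates by at most $\varepsilon$, and fix one of its values on each. For $z\in CgC$ let $\Phi(z)$ be the value attached to the first of these sets whose image under $(x,y)\mapsto xgy$ contains $z$. Then $\Phi$ is Borel, $|\Phi|\leq1$, and $|\Phi(xgy)-\phi(x)\phi'(y)|\leq2\varepsilon$ on $C\times C$. Integrating $\Phi$ we get
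\[
\|\rho\,\delta_g\,\rho'\|\geq(\|T\|-2\varepsilon)^2-2\varepsilon\|T\|^2\,.
\]
Write $u\delta_gu=b_1+ib_2$ with $b_1,b_2$ selfadjoint. Both have norm at most $1$, and one of them, say $b$, satisfies $\|TbT\|\geq\frac12\|\rho\,\delta_g\,\rho'\|$. The support of $TbT$ lies in $CgC\cup Cg^{-1}C$, which misses $C$. This proves (\ref{gain}).

Now suppose that $G$ is Hermitian, and put $a_0=0$. Given a selfadjoint $a_n\in L^1(G)$, let $T_n=(a_n-i)^{-1}$ and $r_n=\|T_n\|$. Apply (\ref{gain}) to $T_n$ with $t=1/(4r_n)$ and $\eta=r_n/48$, and put $a_{n+1}=a_n+tb$. In the series $T_{n+1}=\sum_{k\geq0}T_n(-tbT_n)^k$ the terms with $k\geq2$ have total norm at most $r_n/12$. So
\[
r_{n+1}\geq\big(1+\tfrac18-\tfrac1{48}-\tfrac1{12}\big)r_n=\tfrac{49}{48}\,r_n\,.
\]
Therefore $\sum_n\|a_{n+1}-a_n\|<\infty$, and $a_n$ converges to a selfadjoint element $a$. Continuity of inversion gives $r_n\to\|(a-i)^{-1}\|$, which is absurd. \fin

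We turn to the converse. Put $H=G/A$ and normalize the Haar measures so that $\int_Gf=\int_H\int_Af(xa)\,da\,d(xA)$. For $f\in L^1(G)$ and $v\in V=\widehat{A}$ let
\[
\widehat{f}(x,v)=\int_Af(xa)\langle v,a\rangle\,da\,.
\]
We denote by $\|\cdot\|_{\mathcal F}$ the norm of the Fourier algebra $\mathcal F\cong L^1(A)$ of $V$. It is unchanged by translations, by automorphisms of $V$ and by multiplication by characters. It also satisfies $\|\xi*\xi'\|_{\mathcal F}\leq\|\xi\|_2\|\xi'\|_2$. Changing $x$ within its coset multiplies $\widehat{f}(x,\cdot)$ by a character, so we can define
\[
N_f(xA)=\|\widehat{f}(x,\cdot)\|_{\mathcal F}\,,\qquad p(f)=\int_H\sup_{v\in V}|\widehat{f}(x,v)|\,d(xA)\,.
\]
Then $p(f)\leq\int_HN_f=\|f\|_1$. From $\widehat{f'}(a^{-1}z,v)=\langle zv,a\rangle\widehat{f'}(z,v)$ we obtain
\begin{equation}
\label{conv}
\widehat{f*f'}(x,v)=\int_H\widehat{f}\big(y,(y^{-1}x)v\big)\,\widehat{f'}(y^{-1}x,v)\,d(yA)\,.
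\end{equation}
In particular $p$ is a submultiplicative norm. We compare it first with the $L^1$-norm and then with the $C^*$-norm.

\begin{lemma}
\label{Rp}
If condition iii) of Theorem \ref{main} holds, then $R(f)\leq p(f)$ for all $f\in L^1(G)$.
\end{lemma}

\pf It suffices to show that $1-f$ is invertible whenever $p(f)<1$.

We first reduce to the case where all the functions $\widehat{f}(x,\cdot)$ vanish outside one compact set $Y_0$. The algebra $\mathcal F$ has a bounded approximate identity of compactly supported functions. So we can write $f=f'+b$, where $f'$ has the required property and $\|b\|_1$ is as small as we like. Then
\[
1-f=(1-b)(1-f'')\,,\qquad f''=(1-b)^{-1}f'\,.
\]
By (\ref{conv}) the element $f''$ also has the required property, and $p(f'')<1$ if $b$ is small. We replace $f$ by $f''$.

Next we localize, as in the classical proof of Wiener's lemma. We claim that there is $k\in\mathcal F$, equal to $1$ near $0$, such that the function
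\[
m_f(xA)=\sup_{w\in V}\|\widehat{f}(x,\cdot)\,k(\cdot-w)\|_{\mathcal F}
\]
satisfies $\int_Hm_f<1$. Let $\varepsilon>0$ and choose $f_0\in C_c(G)$ with $\|f-f_0\|_1<\varepsilon$. Let $S$ be its support and put $C=S^{-1}S\cap A$. Choose a compact symmetric neighbourhood $Q$ of $0$ in $V$ and an open set $Q'\supseteq Q$ such that $|Q'|\leq(1+\varepsilon)^2|Q|$ and $|\langle v,a\rangle-1|\leq\varepsilon$ on $Q'\times C$. Then $k=|Q|^{-1}1_Q*1_{Q'}$ equals $1$ near $0$, and
\[
\|k\|_{\mathcal F}\leq1+\varepsilon\,,\qquad\|(\langle\cdot,a\rangle-1)k\|_{\mathcal F}\leq2\varepsilon(1+\varepsilon)\quad(a\in C)\,.
\]
For $x\in S$ the function $a\mapsto f_0(xa)$ is supported in $C$, so
\[
\|\widehat{f_0}(x,\cdot)\,k(\cdot-w)\|_{\mathcal F}\leq(1+\varepsilon)\big(|\widehat{f_0}(x,w)|+2\varepsilon N_{f_0}(xA)\big)\,.
\]
Hence $\int m_f\leq(1+\varepsilon)\big(p(f_0)+2\varepsilon\|f_0\|_1+\varepsilon\big)$, which is less than $1$ for small $\varepsilon$.

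Iterating (\ref{conv}) gives
\begin{equation}
\label{powers}
\|f^n\|_1\leq\int_{H^n}\|\Psi_\omega\|_{\mathcal F}\,d\omega\,,\qquad\Psi_\omega(v)=\prod_{i=1}^n\widehat{f}(z_i,h_{i-1}v)\,,
\end{equation}
where $z_i\in G$ is any lift of $\omega_i$ and the $h_i$ are as in Subsection \ref{paths}. Choose a relatively compact symmetric open neighbourhood $O$ of $0$ such that $k=1$ on $4O:=O+O+O+O$. Choose also a compact set $Y$ containing $0$ and $Y_0+4O$.

Fix $n$ and $\omega$, and put $P=(O+O)_{n,\omega}$ and $u=|P|^{-2}1_P*1_P$. Then $\int u=1$, $\|u\|_{\mathcal F}\leq|P|^{-1}$, and $u$ vanishes outside $(4O)_{n,\omega}$. Since $\Psi_\omega$ vanishes outside $(Y_0)_{n,\omega}$, it follows that
\[
\Psi_\omega(v)=\int_{Y_{n,\omega}}u(v-w)\prod_{i=1}^n\widehat{f}(z_i,h_{i-1}v)\,k(h_{i-1}v-h_{i-1}w)\;dw\,.
\]
Every $O$-cell lies in a translate of $P$. Therefore
\begin{equation}
\label{cells}
\|\Psi_\omega\|_{\mathcal F}\leq\frac{|Y_{n,\omega}|}{|P|}\prod_{i=1}^nm_f(\omega_i)\leq c_n(Y,O;\omega)\prod_{i=1}^nm_f(\omega_i)\,.
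\end{equation}

As $N_f$ is integrable and $H$ is $\sigma$-compact, there is a Borel function $\ell\geq0$ with relatively compact sublevel sets such that $I=\int_HN_f\,e^{\ell}<\infty$. Choose $L,\beta>0$ with $Ie^{-L}<1$ and $e^\beta\int m_f<1$. On the part of (\ref{powers}) where $\sum_i\ell(\omega_i)\leq Ln$ we use (\ref{cells}) and Proposition \ref{uniform}. On the rest we use $\|\Psi_\omega\|_{\mathcal F}\leq\prod_iN_f(\omega_i)$. For large $n$ we obtain
\[
\|f^n\|_1\leq\Big(e^\beta\int_Hm_f\Big)^n+(Ie^{-L})^n\,.
\]
So $R(f)<1$, and $1-f$ is invertible. \fin

The next lemma uses only that $A$ and $H$ are abelian. It is a variant of Hulanicki's growth argument \cite{hulanicki}. The treatment of the tail of $f$ is like that of Jaur\'e \cite[Proposition 5.1]{jaure} for discrete groups.

\begin{lemma}
\label{pstar}
For every $f\in L^1(G)$ we have $\lim_np(f^n)^{1/n}\leq\|f\|_*$.
\end{lemma}

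\pf Let $\varepsilon>0$ and write $f=u+b$ with $u\in C_c(G)$ and $\|b\|_1\leq\varepsilon$. For $v\in V$ let $\pi_v$ be the unitary representation of $G$ by left translations on the functions $\xi$ with $\xi(xa)=\overline{\langle v,a\rangle}\,\xi(x)$ and $\int_H|\xi|^2<\infty$. For a compactly supported measure $\mu$ we have $\widehat{\mu*u}(\cdot,v)=\pi_v(\mu)\widehat{u}(\cdot,v)$. By (\ref{conv}) and the Cauchy--Schwarz inequality,
\[
|(u*\mu*u)^{\wedge}(x,v)|\leq c\,\|\mu\|_*\,,\qquad\text{where }c=\int_HN_u^2\,.
\]

Let $Q\subseteq H$ be a compact neighbourhood of $e$ containing the image of the support of $u$. Suppose that $\mu$ is a product of $n$ factors, $j$ of them equal to $u$ and the others point masses. As $H$ is abelian, $u*\mu*u$ is supported over a single translate of $Q^{n+2}$. So $p(u*\mu*u)\leq c\,|Q^{n+2}|\,\|u\|_*^j$. Expanding $(u+b)^n$ and writing each $b$ as $\int b(g)\delta_g\,dg$, we get
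\[
p(uf^nu)\leq c\,|Q^{n+2}|\,(\|u\|_*+\varepsilon)^n\,.
\]
The measures $|Q^n|$ grow at most polynomially. Hence $p(uf^nu)=O(\lambda^n)$, where $\lambda=\|f\|_*+3\varepsilon$. Finally, $uf^nu=(f-b)f^n(f-b)$ yields
\[
p(f^{n+2})\leq p(uf^nu)+2\varepsilon\,p(f^{n+1})+\varepsilon^2p(f^n)\,.
\]
Since $2\varepsilon/\lambda+\varepsilon^2/\lambda^2\leq7/9$, induction gives $p(f^n)=O(\lambda^n)$. \fin

\noindent{\bf \emph{Proof of Theorem \ref{main}:}} Theorem \ref{necessity} gives i) $\Rightarrow$ ii). Proposition \ref{toicc}, applied to $G/B$, gives ii) $\Rightarrow$ iii).

Assume iii). By Lemma \ref{Rp} we have $R(f)^n=R(f^n)\leq p(f^n)$, so Lemma \ref{pstar} gives $R(f)\leq\|f\|_*$ for all $f\in L^1(G)$. If $f$ is selfadjoint and $\lambda\in\sigma(f)$, then for every real $t$
\[
|e^{it\lambda}-1|\leq R(e^{itf}-1)\leq\|e^{itf}-1\|_*\leq2\,.
\]
Hence $\lambda$ is real. \fin

For compactly generated groups the criterion can be stated in terms of growth:

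\begin{cor}
\label{cg}
A compactly generated metabelian group is Hermitian if and only if all its discrete quotients have polynomial growth.
\end{cor}

\pf The discrete quotients are finitely generated and solvable. By the Milnor--Wolf theorem they have polynomial growth exactly when they are virtually nilpotent. If $G$ is Hermitian, this holds by \cite{omland}.

Suppose that $G$ is not Hermitian. By Theorem \ref{main}, after passing to a quotient, $A$ is non-trivial, totally disconnected and scattered by $H=G/A$. We have $H=\mathbb{R}^n\times\mathbb{Z}^d\times F$ with $F$ compact, and $\mathbb{R}^n$ acts trivially on $A$. Applying the definition to $FC$ and $FC'$ shows that $\mathbb{Z}^d$ scatters $A$.

We now use a theorem of Willis \cite{willis}. Given a finitely generated abelian group of automorphisms of a totally disconnected locally compact group, there is a compact open subgroup $K=K_0K_1\cdots K_q$, with the $K_j$ closed subgroups, such that $hK_j\subseteq K_j$ or $hK_j\supseteq K_j$ for every $j$ and every automorphism $h$ in the group. In our case Lemma \ref{basic} i) shows that all the $K_j$ are trivial. So $A$ is discrete.

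The commutator map $G\times G\to A$ is then locally constant. Hence some neighbourhood of $e$ commutes with a compact generating set, and the centre $Z$ of $G$ is open. By Proposition \ref{toicc}, $G/Z$ is a non-trivial discrete ICC group, and such a group is not virtually nilpotent. \fin

The following sufficient condition is easy to check in examples.

\begin{cor}
\label{easy}
Let $X$ be the set of $x\in A$ for which there is a compact set $C_x$ with $hx\in C_x$ or $h^{-1}x\in C_x$ for each $h\in G/A$. If $X$ and the identity component of $A$ together generate a dense subgroup of $A$, then $G$ is Hermitian.
\end{cor}

\pf By Lemma \ref{basic} i), this dense subgroup has trivial image in every totally disconnected quotient $A/B$ scattered by $G$. \fin

\begin{rem}
\label{sharp}
The equivalence of i) and ii) in Theorem \ref{main} fails in derived length three. Let $G$ be the semidirect product of the real Heisenberg group by $\mathbb{R}$, acting by $(x,y,z)\mapsto(e^tx,e^{-t}y,z)$. This group is not Hermitian \cite{lp}. On the other hand, no non-trivial connected group is strongly ICC. Indeed, if $U$ is a proper relatively compact open neighbourhood of $e$, the graph of any automorphism is connected and so meets the boundary of $U\times U$. Thus (\ref{scatter}) fails for $C=\overline{U}$.
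\end{rem}

\section{Applications}
\label{apps}

\subsection{Some known results}

Let $k$ be a local field. Each $h\in k^*$ satisfies $|h|\leq1$ or $|h^{-1}|\leq1$, so $k\rtimes k^*$ is Hermitian by Corollary \ref{easy}. This recovers the classical case of the real $ax+b$ group, and Carter's theorem \cite{carter}.

The same corollary applies to every metabelian group whose closed commutator subgroup is connected. We claim no novelty for connected Lie groups, for which see \cite{lp,poguntke}. However, the quotient may be any abelian group. For instance, $\mathbb{R}^n\rtimes H$ is Hermitian for every countable abelian subgroup $H$ of $GL_n(\mathbb{R})$ with the discrete topology.

Palma \cite{palma} also asked about $A\rtimes_\alpha\mathbb{Z}$ when $A=\bigcup_n\alpha^n(K)$ for a compact open subgroup $K$ with $\alpha(K)\subsetneq K$. All forward orbits of $\alpha$ are then relatively compact, so for abelian $A$ this group is Hermitian by Corollary \ref{easy}.

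\subsection{Adelic affine groups}

\begin{prop}
Let $\mathbb{A}$ be the ring of adeles, or of finite adeles, of a global field. Let $H$ be a locally compact abelian group acting on $\mathbb{A}$ through a continuous homomorphism $H\to\mathbb{A}^*$. Then $\mathbb{A}\rtimes H$ is Hermitian.
\end{prop}

\pf Each local factor of $\mathbb{A}$ lies in the set $X$ of Corollary \ref{easy}, and the local factors generate a dense subgroup. \fin

This includes $\mathbb{A}\rtimes\mathbb{A}^*$ and the group $\mathbb{A}_f\rtimes\mathbb{Q}_+^*$ underlying the Bost--Connes Hecke algebra. Neither is compactly generated.

\subsection{Direct products}

Whether the product of two Hermitian groups is Hermitian is a question mentioned, for instance, in \cite[Section 8]{carter2}. For metabelian groups we can answer it.

\begin{prop}
\label{products}
If $G_1$ and $G_2$ are Hermitian metabelian groups, then $G_1\times G_2$ is Hermitian.
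\end{prop}

\pf Let $A_j$ be the closed commutator subgroup of $G_j$. Suppose that $(A_1\times A_2)/B$ is totally disconnected and scattered by $G_1\times G_2$. The group $A_j/(A_j\cap B)$ injects into it continuously and equivariantly. So it is totally disconnected and, by Lemma \ref{basic} ii), scattered by $G_j$. Theorem \ref{main} gives $A_j\subseteq B$ for $j=1,2$. Hence $G_1\times G_2$ satisfies condition iii). \fin

\subsection{Locally elliptic groups}

A group is \emph{locally elliptic} if every compact subset lies in a compact subgroup. By Omland's theorem, a non-trivial discrete Hermitian group has a finite conjugacy class other than $\{e\}$. The topological analogue fails for $ax+b$ groups, because they contain contracting elements. We now show that it fails even for locally elliptic groups.

\begin{prop}
\label{elliptic}
There is a non-trivial, totally disconnected, locally elliptic metabelian group which is Hermitian and in which $\{e\}$ is the only relatively compact conjugacy class.
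\end{prop}

\pf Let $A=\mathbb{F}_2((t))$ as an additive group, and let $O_m=t^m\mathbb{F}_2[[t]]$. We claim that for any compact open subgroups $U\subseteq C$ of $A$ there is an automorphism $s$ such that $(A,s)$ is isomorphic to $A^3$ with the cyclic shift, and
\begin{equation}
\label{three}
C\subseteq U+s^{\pm1}U\,,\qquad C\cap sC\cap s^2C\subseteq U\,.
\end{equation}
Consider $E=(\mathbb{F}_2^2)^3$ with the cyclic shift $s$, and its subspaces
\[
E_0=\{(0,y,z)\,:\,y,z\in\mathbb{F}_2^2\}\,,\qquad T=\{(0,y,z)\in E_0\,:\,y_1=z_2\}\,.
\]
Then $T\cap sT=0$, so $T+s^{\pm1}T=E$. Also $E_0\cap sE_0\cap s^2E_0=0$. Let $d=\dim C/U$. We can identify $A$ with $U'\oplus E^d\oplus L$, where $U'=(\prod_{\mathbb{N}}\mathbb{F}_2)^3$ and $L=(\bigoplus_{\mathbb{N}}\mathbb{F}_2)^3$, in such a way that $U=U'\oplus T^d$ and $C=U'\oplus E_0^d$. The cyclic shift on each summand proves the claim.

We define compatible actions of the groups $H_m=(\mathbb{Z}/3\mathbb{Z})^m$ on $A$, together with isomorphisms $A\cong A^{H_m}$ under which $H_m$ permutes the coordinates regularly. Given these for $m$, choose $U\subseteq C$ with $U^{H_m}\subseteq O_m$ and $C^{H_m}\supseteq O_{-m}$. Let the new generator of $H_{m+1}$ act by $s$ in every coordinate. By (\ref{three}),
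\begin{equation}
\label{stage}
O_{-m}\subseteq O_m+hO_m\quad(h\in H_{m+1}\setminus H_m)\,,\qquad\bigcap_{h\in H_{m+1}}hO_{-m}\subseteq O_m\,.
\end{equation}
Let $H=\bigcup_mH_m$ and $G=A\rtimes H$. This group is locally elliptic.

By the second inclusion in (\ref{stage}), no non-zero element of $A$ has a relatively compact orbit. If $g\in G$ has image $h\neq e$ in $H$, its commutators with $A$ form the non-zero invariant subgroup $(h-1)A$. That subgroup is not relatively compact, so neither is the conjugacy class of $g$.

It remains to check condition iii). Let $B$ be a closed invariant subgroup of $A$ and let $x\in A\setminus B$. Choose $m$ with $x\in O_{-m}$ and $(x+O_m)\cap B=\emptyset$. For $h\notin H_m$ the first inclusion in (\ref{stage}) gives $x\in O_m+h^{-1}O_m$, so $h(x+O_m)$ meets $O_m$. Thus $h(x+O_m)$ meets the compact set $O_m\cup H_mx$ for every $h\in H$. Passing to $A/B$, we see that it is not scattered. \fin

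Our last example shows that non-discrete quotients cannot be left out of Theorem \ref{main}, and that Corollary \ref{cg} needs compact generation.

\begin{ex}
Let $H=\bigcup_mH_m$ be as above, and let $X$ be the union of the sets $H_{m+1}\setminus H_m$ with $m$ even. Every translate of $X$ differs from $X$ by a finite set. So $H$ acts, by translating coordinates, on
\[
A=\prod_X\mathbb{F}_2\,\oplus\bigoplus_{H\setminus X}\mathbb{F}_2\,.
\]
An open invariant subgroup of $A$ contains a basis vector, hence all of them, and so equals $A$. All discrete quotients of $A\rtimes H$ are therefore abelian.

Let $C\subseteq A$ and $C'\subseteq A\setminus\{0\}$ be compact. For large odd $m$, every element of $C$ is supported in $X\cup H_m$, and every element of $C'$ has a non-zero coordinate in $H_m$. Then $h^{\pm1}C'\cap C=\emptyset$ for $h\in H_{m+1}\setminus H_m$. So $H$ scatters $A$, and $A\rtimes H$ is not Hermitian.
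\end{ex}

\subsection{Some questions}

\begin{itemize}
\item[1)] Does Corollary \ref{cg} hold when $G/A$ is only nilpotent? The commutativity of $H$ is what makes the set $D(\omega)$ in Proposition \ref{key} invariant, and hence non-random.

\item[2)] Which condition must be added to ii) in Theorem \ref{main} to characterize Hermitian solvable groups? It has to exclude the group in Remark \ref{sharp}.

\item[3)] Is a locally elliptic group with no non-trivial strongly ICC quotient always Hermitian? This is true for discrete groups by \cite{omland}, and for metabelian groups by Theorem \ref{main}.

\item[4)] Does Proposition \ref{products} hold for arbitrary Hermitian groups?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{bowen} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem{cfh} Y.-L. Cao, D.-J. Feng, W. Huang, \emph{The thermodynamic formalism for sub-additive potentials}, Discrete Contin. Dyn. Syst. 20 (2008), 639--657.

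\bibitem{carter} M. Carter, \emph{The affine group of a local field is Hermitian}, arXiv:2504.06893.

\bibitem{carter2} M. Carter, \emph{Weighted Orlicz $*$-algebras on locally elliptic groups}, arXiv:2503.20735.

\bibitem{hr} E. Hewitt, K. A. Ross, \emph{Abstract Harmonic Analysis I}, Springer, 1963.

\bibitem{hulanicki} A. Hulanicki, \emph{On the spectrum of convolution operators on groups with polynomial growth}, Invent. Math. 17 (1972), 135--142.

\bibitem{jaure} D. Jaur\'e, \emph{Every symmetric discrete group is rigidly symmetric}, arXiv:2612.19675.

\bibitem{jenkins} J. W. Jenkins, \emph{Symmetry and nonsymmetry in the group algebras of discrete groups}, Pacific J. Math. 32 (1970), 131--145.

\bibitem{lp} H. Leptin, D. Poguntke, \emph{Symmetry and nonsymmetry for locally compact groups}, J. Funct. Anal. 33 (1979), 119--134.

\bibitem{losert} V. Losert, \emph{On the structure of groups with polynomial growth II}, J. London Math. Soc. 63 (2001), 640--654.

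\bibitem{omland} T. Omland, \emph{Discrete hermitian groups are FC-hypercentral}, arXiv:2610.40226.

\bibitem{palma} R. Palma, \emph{On the growth of Hermitian groups}, Groups Geom. Dyn. 9 (2015), 29--53.

\bibitem{palmer} T. W. Palmer, \emph{Banach Algebras and the General Theory of $*$-Algebras, Vol. II}, Cambridge University Press, 2001.

\bibitem{poguntke} D. Poguntke, \emph{Algebraically irreducible representations of $L^1$-algebras of exponential Lie groups}, Duke Math. J. 50 (1983), 1077--1106.

\bibitem{sw} E. Samei, M. Wiersma, \emph{Quasi-Hermitian locally compact groups are amenable}, Adv. Math. 359 (2020), 106897.

\bibitem{willis} G. A. Willis, \emph{Tidy subgroups for commuting automorphisms of totally disconnected groups: an analogue of simultaneous triangularisation of matrices}, New York J. Math. 10 (2004), 1--35.

\end{thebibliography}

\end{document}
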